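\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Counterexamples to the H\"ollig--Koch Conjecture]
{Lagrange Inversion and Counterexamples to the H\"ollig--Koch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rababah, and H\"ollig and Koch, conjectured that a generic smooth curve in
$\R^d$ can be approximated by polynomial curves of degree $n$ with order
$n+1+\lfloor (n-1)/(d-1)\rfloor$. We show that the conjecture is false in
every odd dimension $d\ge3$. For an open set of curves, the best order in
degree $2d-1$ is $2d+1$, one less than predicted. In particular, quintics in
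$\R^3$ do not generically have order eight. We use Lagrange inversion to
transform the contact equations to a bilinear system, which has
$\binom{2d-1}{d}$ complex solutions. For a suitable curve the system reduces
to a single Wronskian equation, and we prove that this equation has no real
solution. The same system shows that the conjecture is true in degree $2d-1$
when $d$ is a power of $2$.
\end{abstract}
\maketitle

\noindent{\small\emph{Mathematics Subject Classifications}: Primary 41A25,
Secondary 05A15, 14N10, 41A10, 65D17}

\section{Introduction}

Let $\gamma(s)$ be a smooth curve in $\R^d$, where $d\ge2$, defined for $s$
near $0$. We assume throughout that $\gamma$ is \emph{nondegenerate}, which
means that $\gamma'(0),\dots,\gamma^{(d)}(0)$ are linearly independent. A
polynomial curve $p(t)$ has \emph{contact of order $m$} with $\gamma$ if
\begin{equation}\label{e-contact}
p(t)=\gamma(\ph(t))+O(t^m)
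\end{equation}
for some change of parameter $\ph(t)=t+\ph_2t^2+\dots+\ph_{m-1}t^{m-1}$.
Taking $\ph(t)=t$ gives a curve of degree at most $n$ with contact of order
$n+1$. To do better we must choose the $m-2$ numbers $\ph_i$ so that the
coefficients of $t^{n+1},\dots,t^{m-1}$ in $\gamma(\ph(t))$ vanish. This
gives $d(m-n-1)$ equations, and the largest $m$ for which they do not
outnumber the unknowns is
\begin{equation}\label{e-m}
m(n,d)=n+1+\left\lfloor\frac{n-1}{d-1}\right\rfloor .
\end{equation}
For small $n$ and $d$ these numbers are
\[
\begin{array}{c|rrrrrrrrr}
d\backslash n&1&2&3&4&5&6&7&8&9\\ \hline
2&2&4&6&8&10&12&14&16&18\\
3&2&3&5&6&\mathbf{8}&9&11&12&14\\
4&2&3&4&6&7&8&10&11&12\\
5&2&3&4&5&7&8&9&10&\mathbf{12}
\end{array}
\]

By a \emph{polynomial arc} of degree at most $n$ we mean a set $p(I)$, where
$I$ is a compact interval and the coordinates of $p$ are real polynomials of
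degree at most $n$. Let $E_n(\gamma,h)$ be the infimum of the Hausdorff
distances between $\gamma([-h,h])$ and such arcs. Rababah
\cite{rab93,rab95} and H\"ollig and Koch \cite{hk95,hk96} conjectured that
the order $m=m(n,d)$ is attained for a generic curve $\gamma$. There are
three ways to say this:
\begin{enumerate}
\item[(a)] Some real polynomial curve of degree at most $n$ has contact of
order $m$ with $\gamma$.
\item[(b)] For small $h$, any $m$ points of $\gamma([-h,h])$, counted with
multiplicity, are interpolated by a polynomial arc of degree at most $n$
whose distance from $\gamma([-h,h])$ is $O(h^m)$.
\item[(c)] $E_n(\gamma,h)=O(h^m)$ as $h\to0$.
\end{enumerate}
Each of (a) and (b) implies (c).

The conjecture grew out of the discovery by de Boor, H\"ollig, and Sabin
\cite{bhs} that plane cubics have order six. Rababah \cite{rab95} obtained
the order $n+1+\lfloor(n+1)/(2d-1)\rfloor$ for all $n$ and $d$, and
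M{\o}rken and Scherer \cite{ms} set up a general theory of interpolation
schemes of this kind. Most later work concerns the plane. Jakli\v c, Kozak,
Krajnc, and \v Zagar \cite{jkkz} confirmed the planar conjecture for
$n\le5$. Brysiewicz \cite{bry} showed that the complex solutions of the
planar contact equations are counted by primitive necklaces, and deduced (a)
for squarefree $n$ from the parity of their number. Kozak \cite{kozak} gave
discrete convexity conditions for the existence of a planar interpolant, and
reports that they confirm the planar conjecture in every degree. In higher
dimensions, H\"ollig and Koch \cite{hk95} treated cubics in $\R^3$, and Kozak
and \v Zagar \cite{kz} treated the case $n=d$.

We shall show that the conjecture is false, even in its weakest form (c). Let
$d\ge3$ be odd, and let
\begin{equation}\label{e-curve}
\gamma_d(s)=\bigl(s,\ s^2-2(4d^2-6d-1)s^{2d},\ s^3+6(d+1)s^{2d+1},\
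s^4,\ \dots,\ s^d\bigr).
\end{equation}
(For $d=3$ only the first three coordinates are present.) We have
$m(2d-1,d)=2d+2$. However, for every curve $\gamma$ whose Taylor coefficients
of order at most $2d+1$ are close enough to those of $\gamma_d$, there are
positive constants $C_1$ and $C_2$ such that
\begin{equation}\label{e-main}
C_1h^{2d+1}\le E_{2d-1}(\gamma,h)\le C_2h^{2d+1}
\end{equation}
for all small $h$. Since these curves form an open set, no genericity
assumption can exclude them. The first two cases are the boldface entries of
the table.

In Section 2 we give a space curve for which the failure of (a) can be
checked by hand. In Section 3 we apply Lagrange inversion to the contact
equations in degree $2d-1$. They become bilinear, and this allows us to count
their complex solutions and to show that the absence of a real solution is an
open condition.

In Section 4 we prove that a certain Wronskian equation has no solution in
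real polynomials, and in Section 5 we show that it is the contact equation
for $\gamma_d$. In Section 6 we pass from contact to Hausdorff distance and
prove \eqref{e-main} (Theorem \ref{t-main}).

In Section 7 we prove the conjecture for $n=2d-1$ when $d$ is a power of $2$.
We also verify it in all other degrees $n\le 3d-3$, so that our
counterexamples have the smallest possible degree.

\section{A Space Curve with No Osculating Quintic}

We write $[t^k]\,F(t)$ for the coefficient of $t^k$ in $F(t)$.

\begin{prop}\label{p-quintic}
No real polynomial curve of degree at most $5$ has contact of order $8$ with
$\gamma(s)=(s,\ s^2-s^6,\ s^3)$.
\end{prop}

\begin{proof}
The coefficients of $t^6$ and $t^7$ must vanish in $\ph$, in $\ph^2-\ph^6$,
and in $\ph^3$. Thus $\ph=t+at^2+bt^3+ct^4+et^5$, where
\begin{align}
2e+2ac+b^2&=1, & 2ae+2bc&=6a,\label{e-q1}\\
3c+6ab+a^3&=0, & e+2ac+b^2+a^2b&=0.\label{e-q2}
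\end{align}
From \eqref{e-q2} we find that $c=-2ab-\frac13a^3$ and
$e=3a^2b+\frac23a^4-b^2$. The equations \eqref{e-q1} then become
\[
2a^2b+\tfrac23a^4-b^2=1,\qquad a\,(8a^2b+2a^4-9b^2-9)=0.
\]
If $a=0$ then $b^2=-1$. If $a\ne0$ then eliminating $a^2b$ gives
$\frac23a^4+5b^2=-5$.
\end{proof}

A single curve might be an exception that the word ``generic'' is meant to
allow. We shall see in Proposition \ref{p-open} that this is not the case
here.

\section{Lagrange Inversion and a Bilinear System}

Statements (a)--(c) are unaffected by invertible affine maps of $\R^d$ and by
changes of parameter that fix $0$. Since $\gamma$ is nondegenerate, a unique
affine map takes it to a curve $(f_1,\dots,f_d)$ with $f_j(0)=0$ and with
Taylor expansions
\begin{equation}\label{e-normal}
f_j'(s)=s^{j-1}+\sum_{k>d}c_{jk}s^{k-1},\qquad 1\le j\le d.
\end{equation}
We call this the \emph{normal form} of $\gamma$. Each $c_{jk}$ is a
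continuous function of the Taylor coefficients of $\gamma$ of order at most
$k$. From now on we set
\[N=2d.\]

\begin{dfn}
An \emph{osculant} of $\gamma$ is a polynomial
$\ph=t+\ph_2t^2+\dots+\ph_{N+1}t^{N+1}$, with complex coefficients, such that
\begin{equation}\label{e-osc}
[t^N]\,f_j(\ph(t))=[t^{N+1}]\,f_j(\ph(t))=0,\qquad 1\le j\le d,
\end{equation}
where each $f_j$ is replaced by its Taylor series.
\end{dfn}

So (a) holds for $n=2d-1$ if and only if $\gamma$ has a real osculant. Note
that \eqref{e-osc} is a system of $N$ equations in $N$ unknowns.

For any series $\ph=t+\ph_2t^2+\cdots$ there is a unique series
$H(s)=1+H_1s+\cdots$ with $\ph=tH(\ph)$. The Lagrange inversion formula
\cite[Section 5.4]{ec2} says that for every power series $f$ and every
$k\ge1$,
\begin{equation}\label{e-lag}
[t^k]\,f(\ph(t))=\frac1k\,[s^{k-1}]\,f'(s)H(s)^k .
\end{equation}
The equations \eqref{e-osc} are therefore linear in the two series $A=H^N$
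and $B=H^{N+1}$. If $A=\sum A_is^i$ and $B=\sum B_is^i$, then by
\eqref{e-normal} they read
\begin{equation}\label{e-lin}
A_{N-j}=-\sum_{k=d+1}^{N}c_{jk}A_{N-k},\qquad
B_{N+1-j}=-\sum_{k=d+1}^{N+1}c_{jk}B_{N+1-k},
\end{equation}
for $1\le j\le d$. These formulas express $A_d,\dots,A_{N-1}$ as linear forms
in $A_0,\dots,A_{d-1}$, and $B_{d+1},\dots,B_N$ as linear forms in
$B_0,\dots,B_d$.

It remains to say that $A$ and $B$ are powers of the same series. For this we
use the weighted Wronskian
\[
W(A,B)=NAB'-(N+1)A'B,
\]
whose coefficients are
\begin{equation}\label{e-Wk}
W_k(A,B)=[s^{k-1}]\,W(A,B)=\sum_{i+j=k}\bigl(Nj-(N+1)i\bigr)A_iB_j .
\end{equation}
Since $N$ and $N+1$ are relatively prime, we have
\begin{equation}\label{e-coprime}
Nj-(N+1)i\ne0\quad\text{if $0\le i<N$ and $(i,j)\ne(0,0)$.}
\end{equation}
After the substitution \eqref{e-lin}, the equations
\begin{equation}\label{e-bil}
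W_1(A,B)=W_2(A,B)=\dots=W_{N-1}(A,B)=0
\end{equation}
are bilinear in $(A_0,\dots,A_{d-1})$ and $(B_0,\dots,B_d)$.

\begin{lem}\label{l-bij}
There is a bijection from the osculants of $\gamma$ to the solutions of
\eqref{e-bil} with $A_0=B_0=1$. It preserves multiplicities, and real
osculants correspond to real solutions.
\end{lem}

\begin{proof}
The maps
\[
(\ph_2,\dots,\ph_{N+1})\mapsto(H_1,\dots,H_N)\mapsto(A_1,\dots,A_N),
\]
where $A=H^N$, are triangular polynomial maps with real coefficients and
polynomial inverses. If $A_0=B_0=1$ then $W_k$ is $NkB_k$ plus a polynomial
in $A_1,\dots,A_k,B_1,\dots,B_{k-1}$. So the equations $W_1=\dots=W_N=0$
determine $B_1,\dots,B_N$ as polynomials in the $A_i$. As
$W(H^N,H^{N+1})=0$, these polynomials are the coefficients of $H^{N+1}$.

It follows that \eqref{e-osc} is equivalent to \eqref{e-lin} together with
$W_1=\dots=W_N=0$. The unknown $A_N$ occurs only in $W_N$, where its
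coefficient is $-N(N+1)$, so we may drop both. Eliminating the left-hand
sides of \eqref{e-lin} leaves \eqref{e-bil}.

Each step is either an invertible polynomial change of variables, or the
introduction or elimination of an unknown by an equation that gives it as a
real polynomial in the others. Such steps preserve multiplicities and
reality.
\end{proof}

We now regard \eqref{e-bil} as a system of equations on
$\PP^{d-1}\times\PP^d$.

\begin{lem}\label{l-inf}
Every solution of \eqref{e-bil} in $\PP^{d-1}\times\PP^d$ has $A_0B_0\ne0$.
\end{lem}

\begin{proof}
Let $i\le d-1$ and $j\le d$ be the least indices with $A_i\ne0$ and
$B_j\ne0$. If $(i,j)\ne(0,0)$ then $1\le i+j\le N-1$, and
$W_{i+j}=\bigl(Nj-(N+1)i\bigr)A_iB_j$ is nonzero by \eqref{e-coprime}.
\end{proof}

\begin{thm}\label{t-count}
Every nondegenerate curve in $\R^d$ has exactly $\binom{2d-1}{d}$ osculants,
counted with multiplicity.
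\end{thm}

\begin{proof}
By Lemma \ref{l-inf}, the solutions of \eqref{e-bil} form a projective
variety that lies in an affine space, so there are finitely many of them. By
B\'ezout's theorem for a product of projective spaces
\cite[Section 8.4]{fulton}, their number, with multiplicities, is the
coefficient of $x^{d-1}y^d$ in $(x+y)^{2d-1}$. Now apply Lemma \ref{l-bij}.
\end{proof}

For $d=2,3,4,5,6$ this gives $3$, $10$, $35$, $126$, and $462$ osculants.

\begin{prop}\label{p-open}
Suppose that $\gamma$ has no real osculant. Then neither does any curve whose
Taylor coefficients of order at most $N+1$ are close enough to those of
$\gamma$.
\end{prop}

\begin{proof}
By Lemmas \ref{l-bij} and \ref{l-inf}, a curve has no real osculant if and
only if $W_1^2+\dots+W_{N-1}^2$ is positive on the product of the unit
spheres of $\R^d$ and $\R^{d+1}$. This product is compact, and the forms
$W_k$ depend continuously on the numbers $c_{jk}$ that occur in
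\eqref{e-lin}.
\end{proof}

\section{A Wronskian Equation with No Real Solution}

The main step in the construction is the following theorem.

\begin{thm}\label{t-wr}
Let $d\ge3$ be odd and let $c>0$. There are no real polynomials $a$ and $b$
with $a(0)=b(0)=1$, $\deg a\le d-1$, and $\deg b\le d$ such that
\begin{equation}\label{e-wr}
Nab'-(N+1)a'b=cs^{N-3}.
\end{equation}
\end{thm}

A real Wronskian equation without real solutions was used in a similar way by
Eremenko and Gabrielov \cite{eg} in the pole placement problem. The solutions
of equations like \eqref{e-wr} can be described by weighted plane trees (see
Pakovich and Zvonkin \cite{pz}), and our proof amounts to an examination of
the edge weights at one vertex of such a tree. We give it without the
language of trees.

Suppose that $a$ and $b$ are as in the theorem, with degrees $k$ and $l$ and
leading coefficients $a_k$ and $b_l$. They are not both constant, so by
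\eqref{e-coprime} the leading term of $W(a,b)$ has degree $k+l-1$. Hence
$k+l=2d-2$, and
\begin{equation}\label{e-lead}
c=\bigl(Nl-(N+1)k\bigr)a_kb_l,\qquad (k,l)=(d-1,d-1)\text{ or }(d-2,d).
\end{equation}
A multiple root of $ab$ would be a nonzero root of $W(a,b)$, so all roots of
$ab$ are simple. Let
\[
R(s)=\frac{b(s)^N}{a(s)^{N+1}},\qquad\text{so that}\qquad
\frac{R'(s)}{R(s)}=\frac{cs^{N-3}}{a(s)b(s)} .
\]
The finite zeros of $R$ have order $N$ and the finite poles have order $N+1$.
The point $\infty$ is a zero of order $d-1$ in the first case of
\eqref{e-lead}, and is a pole in the second. So the only critical point of
$R$ on the Riemann sphere that is not a zero or a pole is $s=0$, where $R=1$.

It follows that $R$ is an unramified covering over each of the punctured
discs $0<|w|<1$ and $1<|w|<\infty$. A finite connected covering of a
punctured disc is a punctured disc, mapped by a power. This gives us two
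facts.
\begin{enumerate}
\item[(i)] Each component of $\{|R|<1\}$ contains exactly one zero of $R$. In
particular, $R$ takes no value more than $N$ times on it.
\item[(ii)] Each component $D$ of $\{|R|>1\}$ contains exactly one pole of
$R$. If the pole has order $\mu$, then there is a conformal map $g$ from the
unit disc onto $D$ with $R(g(\zeta))=\zeta^{-\mu}$.
\end{enumerate}

\begin{lem}\label{l-noroot}
The polynomial $ab$ has no real root.
\end{lem}

\begin{proof}
Since $N-3$ is odd, the pair $a(-s)$, $b(-s)$ also satisfies \eqref{e-wr}. So
it is enough to obtain a contradiction from a smallest positive root $\rho$
of $ab$. Because $c>0$, the function $R$ is increasing on $(0,\rho)$. Thus
$\rho$ is a root of $a$, and $R$ maps $(0,\rho)$ bijectively onto
$(1,\infty)$.

Let $D$ be the component of $\{|R|>1\}$ that contains $(0,\rho]$. It is
bounded, because $\infty$ is either a zero or a pole different from $\rho$.
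Let $g$ be as in (ii), so that
\begin{equation}\label{e-g}
R(g(\zeta))=\zeta^{-(N+1)} .
\end{equation}
The set $g^{-1}((0,\rho))$ is a radius of the disc that ends at an $(N+1)$st
root of unity, and after a rotation we may assume that it is $(0,1)$. Then
$g(\bar\zeta)=\overline{g(\zeta)}$.

The set of limit values of $g$ at a point of the unit circle is connected and
lies in a fiber of $R$, so it is a single point. Hence $g$ extends
continuously to the closed disc, and $g(1)=0$. Moreover,
\begin{equation}\label{e-inj}
\text{if $|\zeta|=|\zeta'|=1$ and $g(\zeta)=g(\zeta')\ne0$, then
$\zeta=\zeta'$.}
\end{equation}
Indeed, $R$ is conformal at $P=g(\zeta)$, so $P$ has a small neighborhood
whose intersection with $\{|R|>1\}$ is connected. On this intersection
$g^{-1}$ is a branch of $R^{-1/(N+1)}$, and so it has only one limit at $P$.

Let $\theta$ be the least number in $(0,2\pi]$ with $g(e^{i\theta})=0$. Since
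$R(0)=1$, equation \eqref{e-g} shows that $\theta=2\pi\nu/(N+1)$ for an
integer $\nu$. If $\theta<2\pi$ then $g$ also vanishes at
$e^{i(2\pi-\theta)}$, so $\theta\le\pi$. Therefore either $1\le\nu\le d$ or
$\nu=N+1$. In both cases \eqref{e-inj} shows that
\[
C=\{\,g(e^{i\tau}):0\le\tau\le\theta\,\}
\]
is a Jordan curve through $0$. We orient it by increasing $\tau$, so that $D$
lies on its left.

Suppose first that $1\le\nu\le d$. For $0<\tau<\theta$ the point
$g(e^{i\tau})$ differs from its conjugate $g(e^{-i\tau})$, by \eqref{e-inj}.
So $C\setminus\{0\}$ lies in the open upper or lower half-plane. Then $\rho$
is outside $C$, and so is the connected set $D$. Thus $C$ runs clockwise. By
\eqref{e-g} the argument of $R$ decreases by $2\pi\nu$ along $C$. If $C$
encloses $\alpha$ roots of $a$ and $\beta$ roots of $b$, the argument
principle gives
\[
N\beta-(N+1)\alpha=\nu .
\]
So $N$ divides $\nu+\alpha$. This is impossible, since
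$1\le\nu+\alpha\le 2d-1$.

Now suppose that $\nu=N+1$. At each point of $C\setminus\{0\}$ the map $R$ is
conformal, so exactly one component of $\{|R|<1\}$ has this point on its
boundary. This component is locally constant along the connected set
$C\setminus\{0\}$, and hence is the same component $D'$ at every point. By
\eqref{e-g} and \eqref{e-inj}, $R$ takes the value $-1$ at $N+1$ distinct
points of $C\setminus\{0\}$. So it takes every value in the unit disc close
to $-1$ at least $N+1$ times on $D'$, and this contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-wr}]
By Lemma \ref{l-noroot}, $a$ and $b$ are positive on the real line, so their
degrees are even and their leading coefficients are positive. Since $d$ is
odd, we must have $(k,l)=(d-1,d-1)$ in \eqref{e-lead}. But then
$c=-(d-1)a_kb_l<0$.
\end{proof}

\section{Curves with No Real Osculant}

The two constants in \eqref{e-curve} are chosen so that the system
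\eqref{e-bil} becomes \eqref{e-wr}.

\begin{thm}\label{t-none}
If $d\ge3$ is odd then the curve $\gamma_d$ has no real osculant.
\end{thm}

\begin{proof}
We put $\gamma_d$ in normal form by dividing its $j$th coordinate by $j$. The
only nonzero $c_{jk}$ are then
\[
u=c_{2,N}=-N(N^2-3N-1),\qquad v=c_{3,N+1}=(N+1)(N+2).
\]
Suppose that \eqref{e-bil} has a real solution with $A_0=B_0=1$, and let
$a=\sum_{i<d}A_is^i$ and $b=\sum_{i\le d}B_is^i$. We have $N-2>d$, and by
\eqref{e-lin},
\[
A\equiv a-us^{N-2},\qquad B\equiv b-vs^{N-2}-uB_1s^{N-1}\pmod{s^N}.
\]
So $W_k(A,B)=W_k(a,b)$ for $k\le N-3$. For the two remaining values of $k$,
formula \eqref{e-Wk} gives
\begin{align*}
W_{N-2}(A,B)-W_{N-2}(a,b)&=(N-2)\bigl((N+1)u-Nv\bigr)\\
&=-(N-2)(N-1)^2N(N+1)
\end{align*}
and
\begin{align*}
W_{N-1}&(A,B)-W_{N-1}(a,b)\\
&=(N^2-2N-2)uB_1-(N^2-3N-1)vA_1-N(N-1)uB_1\\
&=(N+2)(N^2-3N-1)\bigl(NB_1-(N+1)A_1\bigr).
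\end{align*}
The last factor is $W_1(A,B)$, which is zero. Since $W(a,b)$ has degree at
most $N-2$, we have found all of its coefficients, and
\[
W(a,b)=(N-2)(N-1)^2N(N+1)\,s^{N-3}.
\]
This contradicts Theorem \ref{t-wr}. The result now follows from Lemma
\ref{l-bij}.
\end{proof}

\section{The Order of Best Approximation}

Theorem \ref{t-none} and Proposition \ref{p-open} disprove (a). To disprove
(b) and (c) we must also consider polynomial arcs that vary with $h$, and
whose parametrizations may degenerate as $h\to0$.

\begin{thm}\label{t-lower}
If $\gamma$ has no real osculant, then there is a constant $C_1>0$ such that
$E_{2d-1}(\gamma,h)\ge C_1h^{2d+1}$ for all small $h$.
\end{thm}

\begin{proof}
Suppose not. Then along some sequence $h\to0$ there are polynomial arcs
$p(I)$ of degree at most $N-1$ at distance $o(h^{N+1})$ from
$\gamma([-h,h])$. An invertible affine map changes distances by a bounded
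factor, so we may assume that $\gamma$ is in normal form. Taking the first
coordinate as parameter, we obtain a curve $F=(F_1,\dots,F_d)$ with
$F_1(x)=x$ and $F_j(x)=x^j/j+O(x^{d+1})$. It has no real osculant, and
$\gamma([-h,h])=F(J)$ for an interval $J$ with endpoints $\pm h+o(h)$.

Let $x(t)$ be the first coordinate of $p(t)$. The interval $x(I)$ also has
endpoints $\pm h+o(h)$, so it contains $0$. After an affine change of $t$ we
may assume that
\[
x(0)=0,\qquad [0,1]\subseteq I\subseteq[-1,1].
\]
Let $T_j$ be the Taylor polynomial of $F_j$ of degree $N+1$. Every point of
$p(I)$ is within $o(h^{N+1})$ of $F(J)$, and $F$ is Lipschitz near $0$, so
\[
p_j(t)-T_j(x(t))=o(h^{N+1})
\]
uniformly on $[0,1]$. The left side is a polynomial of bounded degree, so its
coefficients satisfy the same estimate. Since $\deg p_j<N$, we get
\begin{equation}\label{e-small}
[t^k]\,T_j(x(t))=o(h^{N+1})\qquad\text{for all $k\ge N$.}
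\end{equation}

The polynomials $x(t)/h$ are bounded on $[0,1]$, and their maximum modulus on
$[-1,1]$ is at least $1-o(1)$. Passing to a subsequence, we may assume that
they converge to a nonzero polynomial $X(t)$ with $X(0)=0$. Then
$h^{-d}T_d(x(t))$ converges to $X(t)^d/d$, and \eqref{e-small} shows that
$\deg X^d\le 2d-1$. Therefore $X(t)=\lambda t$ with $\lambda\ne0$, and
$x'(0)\sim\lambda h$.

Now let $\ph(t)=x(t/x'(0))=t+\ph_2t^2+\cdots$. The coefficients of $x$ are
$O(h)$, so $\ph_2=O(1/h)$. By \eqref{e-small},
\[
u_j=[t^N]\,T_j(\ph(t))=o(h),\qquad v_j=[t^{N+1}]\,T_j(\ph(t))=o(1).
\]
Since $\ph^N=t^N+N\ph_2t^{N+1}+\cdots$, the polynomial $\ph$ is a real
osculant of the curve with coordinates
\[
T_j(s)-u_js^N-(v_j-N\ph_2u_j)s^{N+1},\qquad 1\le j\le d.
\]
The coefficients of this curve converge to those of $(T_1,\dots,T_d)$. This
contradicts Proposition \ref{p-open}, applied to $F$.
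\end{proof}

The matching upper bound comes from the case of a single vanishing
coefficient, where \eqref{e-lag} makes the problem linear. For $n=d$ this
order is known \cite{hk95,kz}. We give the short proof in the form that we
need.

\begin{lem}\label{l-one}
If $n\ge d$ then the map
$(\ph_2,\dots,\ph_{n+1})\mapsto[t^{n+1}]\,\gamma(\ph(t))$ has a real zero at
which its differential is surjective. In particular,
$E_n(\gamma,h)=O(h^{n+2})$.
\end{lem}

\begin{proof}
We may use the coefficients $A_1,\dots,A_n$ of $A=H^{n+1}$ as coordinates in
place of $\ph_2,\dots,\ph_{n+1}$. By \eqref{e-lag} and \eqref{e-normal},
\[
(n+1)\,[t^{n+1}]\,f_j(\ph(t))=A_{n+1-j}+\sum_{k=d+1}^{n+1}c_{jk}A_{n+1-k}.
\]
The unknowns $A_{n+1-d},\dots,A_n$ do not occur in the sums, so these $d$
expressions define a surjective affine map.
\end{proof}

\begin{thm}\label{t-main}
Let $d\ge3$ be odd. Then \eqref{e-main} holds for every curve $\gamma$ whose
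Taylor coefficients of order at most $2d+1$ are close enough to those of
$\gamma_d$. For these curves, statements \textup{(a)}, \textup{(b)}, and
\textup{(c)} are all false in degree $n=2d-1$.
\end{thm}

\begin{proof}
By Theorem \ref{t-none} and Proposition \ref{p-open}, $\gamma$ has no real
osculant. The lower bound is then Theorem \ref{t-lower}, and the upper bound
is Lemma \ref{l-one} with $n=2d-1$.
\end{proof}

\begin{rem}
The Taylor coefficients of a curve vary continuously with the base point. So
the conjecture fails at every point of some arc of $\gamma_d$, and at every
point of each sufficiently small $C^{2d+1}$ perturbation of this arc. By
Proposition \ref{p-quintic}, the same conclusions hold for the curve
$(s,\,s^2-s^6,\,s^3)$.
\end{rem}

\section{Some Cases in Which the Conjecture Holds}

We first explain how (b) is obtained from (a). Fix $n$ and $m$, and let $G$
be the polynomial map that sends $(\ph_2,\dots,\ph_{m-1})$ to the
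coefficients $[t^k]\,\gamma(\ph(t))$ for $n<k<m$. We call a real zero of $G$
\emph{stable} if it is the center of a closed ball in which every real
continuous map sufficiently close to $G$ has a zero.

A zero at which the differential of $G$ is surjective is stable, by Brouwer's
theorem. If there are as many equations as unknowns, then so is a real zero
that is isolated among the complex zeros and has odd multiplicity. Indeed, a
small real regular value then has an odd number of complex preimages near the
zero. The nonreal ones come in conjugate pairs, so the local degree of the
real map is odd.

\begin{lem}\label{l-interp}
If $G$ has a stable zero then \textup{(a)} and \textup{(b)} hold.
\end{lem}

\begin{proof}
Statement (a) is clear. The polynomials $\ph$ in the ball are invertible on a
common neighborhood of $0$. Given $s_0,\dots,s_{m-1}$ in $[-h,h]$, let
$t_i=\ph^{-1}(s_i)$, and let $\tilde G(\ph)$ be the list of divided
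differences $[t_0,\dots,t_k](\gamma\circ\ph)$ for $n<k<m$. As $h\to0$, the
map $\tilde G$ converges to $G$, uniformly in $\ph$ and in the points $s_i$.
So for small $h$ it has a zero $\ph$ in the ball.

By Newton's formula, the polynomial $p$ that interpolates $\gamma\circ\ph$ at
$t_0,\dots,t_{m-1}$ has degree at most $n$. The $m$th derivative of
$\gamma\circ\ph$ is bounded independently of $h$, so
$p-\gamma\circ\ph=O(h^m)$ on the interval $\ph^{-1}([-h,h])$.
\end{proof}

The next proof uses the parity of a complex count, as Brysiewicz \cite{bry}
did in the plane. For bilinear systems this argument goes back to Behrend
\cite{behrend}.

\begin{thm}\label{t-two}
If $d$ is a power of $2$ then \textup{(a)--(c)} hold in degree $n=2d-1$ for
every nondegenerate curve in $\R^d$.
\end{thm}

\begin{proof}
The exponent of $2$ in $\binom{2d}{d}$ is the number of ones in the binary
expansion of $d$, so $\binom{2d-1}{d}=\frac12\binom{2d}{d}$ is odd. Conjugate
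osculants have equal multiplicities. Thus by Theorem \ref{t-count} there is a
real osculant of odd multiplicity, and Lemma \ref{l-interp} applies.
\end{proof}

The other degrees for which $m(n,d)\le n+3$ are easier.

\begin{prop}\label{p-low}
If $n\le3d-3$ and $n\ne2d-1$ then \textup{(a)--(c)} hold for every
nondegenerate curve in $\R^d$.
\end{prop}

\begin{proof}
If $n<d$ then $m=n+1$, and ordinary polynomial interpolation suffices. If
$d\le n\le2d-2$ then $m=n+2$, and we use Lemmas \ref{l-one} and
\ref{l-interp}.

Now let $2d\le n\le3d-3$, so that $m=n+3$. Suppose first that all the
$c_{jk}$ are zero. Then $\ph=t+t^2$ is a zero of $G$, since
$\deg\ph^j\le n$ for $j\le d$. At this zero,
\[
\frac{\partial}{\partial\ph_r}\,[t^k]\,\frac{\ph^j}{j}
=[t^k]\,t^r(t+t^2)^{j-1},
\]
which is $0$ for $r<k-2(j-1)$ and $1$ for $r=k-2(j-1)$. As $j$ runs from $1$
to $d$ and $k$ takes the values $n+1$ and $n+2$, the number $k-2(j-1)$ takes
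each value from $n+3-2d$ to $n+2$ once. So the Jacobian matrix with respect
to $\ph_{n+3-2d},\dots,\ph_{n+2}$ is unitriangular.

By the implicit function theorem, $G$ has a zero with surjective differential
whenever the $c_{jk}$ with $k\le n+2$ are small. We can make them small by
replacing $f_j(s)$ with $\varepsilon^{-j}f_j(\varepsilon s)$, which
multiplies $c_{jk}$ by $\varepsilon^{k-j}$. Lemma \ref{l-interp} completes
the proof.
\end{proof}

\begin{rem}
For $d$ odd or a power of $2$, the conjecture is now decided in every degree
$n\le3d-3$. We do not know whether it holds for $n=2d-1$ when $d$ is even and
not a power of $2$. The first such case is $d=6$, $n=11$. Here the number of
osculants is even, but the last step in the proof of Theorem \ref{t-wr}
breaks down, because the degrees $d-2$ and $d$ are both even. Nor do we know
whether $5$ is the only degree in which the conjecture fails in $\R^3$.
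\end{rem}

\end{document}
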